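\documentclass[oneside,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\En}{\mathcal E}
\newcommand*\dd{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\Per}{Per}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{The fractional Cartan--Hadamard inequalities:\\[3pt]
sharp constants, rigidity and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the fractional isoperimetric inequality and the fractional Sobolev inequalities hold with their Euclidean constants on every Cartan--Hadamard manifold, for all $0<s<1$ and $1\le p<n/s$. The result covers both the Gagliardo energy built on the geodesic distance and the smaller energy built on the heat semigroup. It comes from a nonlocal P\'olya--Szeg\H o inequality, which compares a manifold of curvature at most $\kappa\le0$ with the space form of curvature $\kappa$. The geometric input is the recently proved Cartan--Hadamard conjecture for the classical perimeter.

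In contrast with the classical case, equality for a single set or function determines the whole manifold. We make this quantitative for the Gagliardo perimeter. Its deficit controls the square of the asymmetry of the set and the excess volume of geodesic balls of all radii. Both exponents are optimal, and the constant does not depend on the manifold.
\end{abstract}

\section{Introduction}\label{sec:intro}

A Cartan--Hadamard manifold is a complete, simply connected Riemannian manifold of nonpositive sectional curvature. Throughout the paper $M$ is such a manifold, of dimension $n\ge2$ and sectional curvature at most $\kappa\le0$. We write $d$ for its distance and $|E|$ for the volume of a set. The simply connected space form of curvature $\kappa$ is $M_\kappa$, and $E^*\subset M_\kappa$ is the ball of volume $|E|$ centred at a fixed point $o$. The Cartan--Hadamard conjecture, which goes back to Aubin \cite{Aubin}, states that
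\begin{equation}\label{eq:CH}
 \Per(E)\ge\Per(E^*)\qquad\text{for every $E\subset M$ of finite volume and finite perimeter.}
\end{equation}
For $\kappa=0$ it was proved by Weil \cite{Weil}, Kleiner \cite{Kleiner} and Croke \cite{Croke} in dimensions $2$, $3$ and $4$, and by Chen, Ghomi and Wang \cite{CGW} up to dimension $9$. It has now been established for all $n$ and $\kappa$ in \cite{OpenAI}; see also \cite{ADNR}. By symmetrization, the Sobolev inequalities for $\int|\nabla u|^p$ then hold on $M$ with the Euclidean constants.

The same question can be asked for fractional energies. In $\R^n$, for $0<s<1$ and $p\ge1$, the Gagliardo energy decreases under symmetrization, and balls minimize the fractional perimeter \cite{AL,FS}. The proofs rest on the Riesz rearrangement inequality, and thus on symmetries that $M$ does not have. On a manifold there are two usual ways of defining the energy.

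\noindent (i) One may insert the geodesic distance in the Euclidean formula:
\begin{equation}\label{eq:gagliardo}
 [u]_{s,p}^p=\int_M\int_M\frac{|u(x)-u(y)|^p}{d(x,y)^{n+sp}}\dd y\dd x,
 \qquad
 \Per_s(E)=\int_E\int_{M\setminus E}\frac{\dd y\dd x}{d(x,y)^{n+s}}.
\end{equation}
These quantities are infinite if the volume of $M$ grows too fast.

\noindent (ii) One may use the heat semigroup $P_t=e^{t\Delta}$. We set
\begin{equation}\label{eq:Dt}
 D_t(u)=\int_M P_t\big[\,|u(x)-u(\cdot)|^p\big](x)\dd x+2\int_M|u|^p\,(1-P_t1)\dd x
\end{equation}
and define the \emph{spectral energy}
\begin{equation}\label{eq:spectral}
 \En_{s,p}(u)=c_{n,sp}\int_0^\infty D_t(u)\,\frac{\dd t}{t^{1+\frac{sp}2}},
 \qquad c_{n,\sigma}=\frac{\pi^{n/2}}{2^\sigma\,\Gamma(\frac{n+\sigma}2)} .
\end{equation}
In $\R^n$ we have $\En_{s,p}(u)=[u]_{s,p}^p$, see \cite{Taibleson} and \cite[Section 8]{dTGV}. The last term of \eqref{eq:Dt} counts the heat that escapes to infinity. It vanishes if $M$ is stochastically complete, that is, if $P_t1=1$.

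\medskip
\noindent{\bf Aim and main results.} We settle the fractional form of the Cartan--Hadamard problem for both definitions. The basic result is
\begin{equation}\label{eq:PSintro}
 [u]_{s,p}^p\ \ge\ \En_{s,p}(u)\ \ge\ [u^*]_{s,p}^p ,
\end{equation}
where $u^*$ is the symmetric decreasing rearrangement of $|u|$ in $\R^n$. It is proved in Section~\ref{sec:PS} together with its version for $\kappa<0$, see Theorem~\ref{thm:PS}. Equality on the right for one nonzero function of finite energy forces $M$ to be isometric to the model space. In \eqref{eq:CH}, on the contrary, equality only carries information on the metric inside $E$.

Second, the fractional Sobolev and isoperimetric inequalities hold on $M$ with the Euclidean constants:
\begin{equation}\label{eq:sharpintro}
 \En_{s,p}(u)\ge S(n,s,p)\,\|u\|_{L^{\frac{np}{n-sp}}(M)}^p,
 \qquad \Per_s(E)\ge\Per_s(E^*).
\end{equation}
The constant $S(n,s,p)$ is optimal on each $M$, and it is attained only on $\R^n$. This is Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

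Third, we estimate the deficit. Let $\omega_n$ be the volume of the Euclidean unit ball, and put
\[
 \vartheta_x(r)=\frac{|B(x,r)|}{\omega_nr^n}-1\ge0,\qquad
 \alpha(E)=\inf\Big\{\frac{|E\triangle B|}{|E|}:\ B\text{ a geodesic ball},\ |B|=|E|\Big\}.
\]
If $|E|=\omega_nR^n$, then
\begin{equation}\label{eq:stabintro}
 \Per_s(E)\ge\Per_s(E^*)+c(n,s)\Big(R^{n-s}\alpha(E)^2+\int_E\int_R^\infty\vartheta_x(r)\frac{\dd r}{r^{1+s}}\dd x\Big).
\end{equation}
Section~\ref{sec:stab} contains the proof, see Theorem~\ref{thm:stab}. For $M=\R^n$ this is the sharp quantitative inequality of Figalli, Fusco, Maggi, Millot and Morini \cite{FFMMM}, except that we do not follow the constant as $s\to1$.

\medskip
\noindent{\bf Further extensions and comments.} Section~\ref{sec:app} deals with eigenvalues, capacities and other kernels. In Section~\ref{sec:final} we show that the last term of \eqref{eq:Dt} cannot be dropped, and we list what remains open. Two elementary lemmas are placed in an appendix.

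\medskip
\noindent{\bf Comments on related literature.} Rearrangement inequalities for the heat kernel on space forms are studied by Burchard and Schmuckenschl\"ager \cite{BS}. The passage from an isoperimetric inequality to a comparison of mass concentrations is a classical method of Talenti \cite{Talenti} and Bandle \cite{Bandle}. See \cite{ALT} for the approach by time discretization, and \cite{BBG,MV} for manifolds. Steps 1 and 2 in Section~\ref{sec:heat} follow that method, and we claim no novelty for them. The decomposition of a convex energy into level sets is also classical \cite{AL,FS}. Spectral fractional $p$-Laplacians on manifolds are proposed in \cite{dTGV}, and spectral fractional perimeters are studied in \cite{CFS}.

For $p=2$ the spectral inequality in \eqref{eq:sharpintro} follows directly from the heat comparison, the spectral theorem and Lieb's theorem \cite{Lieb}. To our knowledge, in variable curvature the sharp inequalities for $p\ne2$ and for the energies \eqref{eq:gagliardo}, the rigidity and the estimate \eqref{eq:stabintro} are new in every dimension. We use \eqref{eq:CH} as a quoted theorem, and we do not need its equality case.

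\section{Comparison of heat semigroups}\label{sec:heat}

Let $k_t(x,y)$ be the minimal heat kernel of $M$. We denote by $\bar P_t$ the heat semigroup of $M_\kappa$ and by $\bar k_t(r)$ its kernel, as a function of the distance. The following statement replaces the Riesz inequality.

\begin{theorem}\label{thm:heat}
Let $A,B\subset M$ have finite positive volume, and let $t>0$. Then
\begin{equation}\label{eq:riesz}
 \int_B P_t1_A\le\int_{B^*}\bar P_t1_{A^*}.
\end{equation}
Equality holds if and only if $M$ is isometric to $M_\kappa$ and $A$, $B$ are concentric balls up to null sets.
\end{theorem}

We will use the following standard facts.
\begin{enumerate}
\item[(F1)] One has $\partial_r\bar k_t<0$ for $r>0$, and $\bar k_t(r)\ge c\,e^{-Cr^2}$ with $c,C>0$ depending on $n,\kappa,t$ \cite{Chavel,DM}.
\item[(F2)] Write the metric of $M_\kappa$ as $\dd r^2+\mathrm{sn}(r)^2g_{\mathbb S^{n-1}}$. If $r=d(x,\cdot)$ in $M$, then $\nabla^2r\ge\frac{\mathrm{sn}'}{\mathrm{sn}}(g-\dd r^2)$. Therefore
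\begin{equation}\label{eq:super}
 (\partial_t-\Delta)\,\bar k_t(r)=-\partial_r\bar k_t(r)\Big(\Delta r-(n-1)\frac{\mathrm{sn}'(r)}{\mathrm{sn}(r)}\Big)\ge0 .
\end{equation}
Moreover $k_t(x,y)\le\bar k_t(d(x,y))$, see \cite{DGM,Chavel}.
\item[(F3)] A smooth nonnegative supersolution $w$ of the heat equation satisfies $w(t)\ge P_{t-\tau}w(\tau)$ for $\tau<t$. If $|B(x,r)|\le Ce^{Cr^2}$ for some $x$ and all $r$, then $M$ is stochastically complete. See \cite[Chapters 8 and 11]{Grigoryan}.
\end{enumerate}

For $f\ge0$ we denote by $f^\sharp$ its decreasing rearrangement on $(0,\infty)$, and by $f^*$ the radial nonincreasing function on $M_\kappa$ with the same distribution. If $g\ge0$ is radial and nonincreasing on $M_\kappa$, we write
\[
 f\prec g\qquad\text{if}\qquad\int_0^mf^\sharp\le\int_0^mg^\sharp\quad\text{for all }m>0 .
\]
This amounts to $\int_Ef\le\int_{E^*}g$ for all sets $E$ of finite volume. Thus \eqref{eq:riesz} says that $P_t1_A\prec\bar P_t1_{A^*}$.

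\begin{proof}[Proof of Theorem~\ref{thm:heat}]
\textbf{Step 1. Resolvents.} Let $f\prec g$ be bounded and integrable, let $h>0$, and set
\[
 v=(1-h\Delta)^{-1}f\ \text{ on }M,\qquad w=(1-h\Delta)^{-1}g\ \text{ on }M_\kappa .
\]
Both functions are nonnegative, bounded and integrable, and they belong to $W^{1,2}$. We claim that $v\prec w$.

Let $V,W,\Phi$ be the primitives of $v^\sharp,w^\sharp,g^\sharp$ that vanish at $0$. Let $I(m)$ be the perimeter of the ball of volume $m$ in $M_\kappa$, an increasing function of $m$. By Lemma~\ref{lem:radial}, $w=\int_0^\infty e^{-t}\bar P_{ht}g\dd t$ is radial and nonincreasing. It is of class $C^1$, and integrating its equation over centred balls gives
\begin{equation}\label{eq:W}
 -hI^2W''=\Phi-W\ge0 .
\end{equation}

Take $0<a<b$, put $l=v^\sharp(b)$ and $\eta=v^\sharp(a)-v^\sharp(b)$, and suppose $\eta>0$. For $l<\lambda<l+\eta$ the volume $\mu(\lambda)=|\{v>\lambda\}|$ lies in $[a,b]$. Also $|\{l<v<l+\eta\}|\le b-a$. Testing the equation of $v$ with $T=\min\{(v-l)_+,\eta\}$, we find
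\[
 h\int_M|\nabla T|^2=\int_l^{l+\eta}\int_{\{v>\lambda\}}(f-v)\dd x\dd\lambda
 \le\int_l^{l+\eta}(\Phi-V)(\mu(\lambda))\dd\lambda\le\eta\max_{[a,b]}(\Phi-V)_+ .
\]
By \eqref{eq:CH}, the coarea formula and the Cauchy--Schwarz inequality,
\[
 \big(\eta I(a)\big)^2\le\Big(\int_M|\nabla T|\Big)^2\le(b-a)\int_M|\nabla T|^2 .
\]
Hence
\[
 hI(a)^2\,\frac{v^\sharp(a)-v^\sharp(b)}{b-a}\le\max_{[a,b]}(\Phi-V)_+ ,
\]
which also holds when $\eta=0$. So $v^\sharp$ is locally Lipschitz in $(0,\infty)$ and $-hI^2V''\le(\Phi-V)_+$ almost everywhere.

On the open set $\{V>W\}$ we have $(\Phi-V)_+\le\Phi-W$. By \eqref{eq:W}, the function $Z=V-W$ is convex on each component of this set. It vanishes at the left endpoint of the component. It cannot vanish at a right endpoint as well, so the component is unbounded and $Z\to\infty$. This contradicts $Z\le\|v\|_{L^1}$. Therefore $V\le W$.

\smallskip
\noindent\textbf{Step 2. The inequality.} We iterate Step 1 with $h=t/j$. Since $(1-\frac tj\Delta)^{-j}\to P_t$ strongly in $L^2$, we obtain $P_t1_A\prec\bar P_t1_{A^*}$, which is \eqref{eq:riesz}. Letting $B$ shrink to a point $x$ in \eqref{eq:riesz} gives $\int_Ak_t(x,\cdot)\le\int_{A^*}\bar k_t(d(o,\cdot))$ for every $A$. In other words,
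\begin{equation}\label{eq:kernelconc}
 k_t(x,\cdot)\prec\bar k_t(d(o,\cdot)).
\end{equation}

\smallskip
\noindent\textbf{Step 3. Equality passes to the heat kernel.} Assume equality in \eqref{eq:riesz} and write $t=4\tau$. By the semigroup property,
\[
 \int_MP_{2\tau}1_A\;P_{2\tau}1_B=\int_{M_\kappa}\bar P_{2\tau}1_{A^*}\;\bar P_{2\tau}1_{B^*}.
\]
Lemmas~\ref{lem:HL} and \ref{lem:radial} imply $(P_{2\tau}1_A)^*=\bar P_{2\tau}1_{A^*}$. The function $P_{2\tau}1_A$ is continuous, and it tends to zero at infinity by (F2) and dominated convergence. At a point $x$ where it attains its maximum,
\begin{equation}\label{eq:maxpoint}
 P_{2\tau}1_A(x)=\bar P_{2\tau}1_{A^*}(o).
\end{equation}
We rewrite this identity as
\[
 \int_Mk_\tau(x,\cdot)\,P_\tau1_A=\int_{M_\kappa}\bar k_\tau(d(o,\cdot))\,\bar P_\tau1_{A^*}.
\]
In view of \eqref{eq:kernelconc} the same two lemmas apply, and they give $k_\tau(x,\cdot)^*=\bar k_\tau(d(o,\cdot))$. In particular $\sup_yk_\tau(x,y)=\bar k_\tau(0)$. By (F1) and (F2), this is possible only if $k_\tau(x,x)=\bar k_\tau(0)$.

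\smallskip
\noindent\textbf{Step 4. Rigidity.} The function $(y,\sigma)\mapsto\bar k_\sigma(d(x,y))-k_\sigma(x,y)$ is a nonnegative supersolution of the heat equation that vanishes at $(x,\tau)$. By the strong maximum principle it vanishes in $M\times(0,\tau]$. Then \eqref{eq:super} and (F1) give $\Delta r=(n-1)\mathrm{sn}'/\mathrm{sn}$ in $M\setminus\{x\}$. The Hessian inequality in (F2) is therefore an equality. Integrating it along the geodesics from $x$, we see that the metric in polar coordinates is $\dd r^2+\mathrm{sn}(r)^2g_{\mathbb S^{n-1}}$. Thus $M$ is isometric to $M_\kappa$.

Since $\bar k_{2\tau}$ is strictly decreasing, \eqref{eq:maxpoint} now forces $A$ to be a ball centred at $x$. Then $P_t1_A$ is strictly decreasing in $d(x,\cdot)$, so equality in \eqref{eq:riesz} forces $B$ to be a ball with the same centre. The converse is clear.
\end{proof}

\section{The fractional P\'olya--Szeg\H o inequality}\label{sec:PS}

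We call a measurable function $u:M\to\R$ \emph{admissible} if the sets $A_\lambda=\{|u|>\lambda\}$ have finite volume for all $\lambda>0$, and we write $u^*=|u|^*$. The fractional kernel of the model space is
\begin{equation}\label{eq:Kkappa}
 K_\kappa(r)=c_{n,sp}\int_0^\infty\bar k_t(r)\frac{\dd t}{t^{1+\frac{sp}2}} .
\end{equation}
For $\kappa=0$, the substitution $t=r^2/(4\sigma)$ gives $K_0(r)=r^{-n-sp}$.

\begin{theorem}\label{thm:PS}
Let $0<s<1$ and $1\le p<\infty$. For every admissible $u$,
\begin{equation}\label{eq:PS}
 \int_M\int_M|u(x)-u(y)|^pK_\kappa(d(x,y))\dd y\dd x\ \ge\ \En_{s,p}(u)\ \ge\ \En_{s,p}(u^*),
\end{equation}
where the last energy is computed in $M_\kappa$. If $u\not\equiv0$ and $\En_{s,p}(u)=\En_{s,p}(u^*)<\infty$, then $M$ is isometric to $M_\kappa$ and $u$ does not change sign. In that case $|u|$ is radial and nonincreasing about some point if $p>1$, and almost every $A_\lambda$ of positive volume is a ball if $p=1$.
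\end{theorem}

The choice $\kappa=0$ is allowed on every Cartan--Hadamard manifold, and it gives \eqref{eq:PSintro}. When $p=2$ we have $D_t(u)=2\langle u,u-P_tu\rangle$, so $\En_{s,2}(u)$ is a fixed multiple of $\|(-\Delta)^{s/2}u\|_{L^2}^2$.

The first inequality in \eqref{eq:PS} needs some care when heat escapes to infinity.

\begin{lemma}\label{lem:incomplete}
If $M$ is not stochastically complete, then $\int_{M\setminus B}\bar k_t(d(x,y))\dd y=\infty$ for all $x\in M$, $t>0$ and all sets $B$ of finite volume.
\end{lemma}

\begin{proof}
Suppose the integral is finite. Since $\bar k_t$ is bounded, the integral over $M$ is finite too. By (F1), $|B(x,r)|\le C/\bar k_t(r)\le Ce^{Cr^2}$. Then $M$ is stochastically complete by (F3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PS}]
We prove both inequalities at each fixed time $t$, and then integrate in $t$. We may assume $u\not\equiv0$.

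\smallskip
\noindent\textbf{Step 1. The first inequality.} We claim that
\[
 \int_M\int_M|u(x)-u(y)|^p\,\bar k_t(d(x,y))\dd y\dd x\ge D_t(u).
\]
If $P_t1=1$, this follows from (F2). Otherwise choose $\lambda>0$ with $|A_{2\lambda}|>0$. By Lemma~\ref{lem:incomplete}, the pairs $x\in A_{2\lambda}$, $y\notin A_\lambda$ make the left-hand side infinite.

\smallskip
\noindent\textbf{Step 2. The second inequality.} Define a measure $m_p$ on $\{0<\lambda\le\Lambda\}$ as follows. For $p>1$ let $\dd m_p=p(p-1)(\Lambda-\lambda)^{p-2}\dd\lambda\dd\Lambda$, and let $m_1$ be the measure $\dd\lambda$ on the diagonal. For $a,b\ge0$,
\begin{equation}\label{eq:layer}
 |a-b|^p=\int\big(1_{a>\Lambda}1_{b\le\lambda}+1_{b>\Lambda}1_{a\le\lambda}\big)\dd m_p .
\end{equation}
We apply this to both terms of \eqref{eq:Dt}, with $b=0$ in the second one. The contributions of $P_t1$ cancel, and
\begin{equation}\label{eq:Dlayer}
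 D_t(u)\ge D_t(|u|)=2\int\Big(|A_\Lambda|-\int_{A_\Lambda}P_t1_{A_\lambda}\Big)\dd m_p .
\end{equation}
The same identity holds for $u^*$, whose level sets are $A_\lambda^*$. By Theorem~\ref{thm:heat}, $D_t(|u|)\ge D_t(u^*)$.

\smallskip
\noindent\textbf{Step 3. Equality.} If the two energies are equal and finite, there is $t$ with $D_t(u)=D_t(|u|)=D_t(u^*)<\infty$. Since $k_t>0$, the first equality gives $u(x)u(y)\ge0$ for almost all $x,y$. The second one gives equality in \eqref{eq:riesz} for $A_\lambda$ and $A_\Lambda$, for $m_p$-almost every $(\lambda,\Lambda)$. The pairs with $\Lambda<\|u\|_{L^\infty}$ have positive $m_p$-measure. By Theorem~\ref{thm:heat}, $M$ is isometric to $M_\kappa$, and for almost all such pairs the two sets are concentric balls. This is the assertion for $p=1$. For $p>1$, Fubini's theorem provides levels $\Lambda_j\uparrow\|u\|_{L^\infty}$ such that $A_\lambda$ is concentric with $A_{\Lambda_j}$ for almost every $\lambda<\Lambda_j$. All the centres then coincide.
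\end{proof}

\section{The sharp constants}\label{sec:sharp}

In this section and the next one $\kappa=0$, so that $u^*$ and $E^*$ live in $\R^n$. For $sp<n$ let $p^*=np/(n-sp)$ and
\[
 S(n,s,p)=\inf\big\{[U]_{s,p}^p:\ \|U\|_{L^{p^*}(\R^n)}=1\big\}>0 .
\]
The infimum is attained. The extremals are multiples of characteristic functions of balls for $p=1$ \cite{AL,FS}, and they are explicit for $p=2$ \cite{Lieb}. For other $p$ see \cite{BMS}.

\begin{theorem}\label{thm:sharp}
Let $M$ be a Cartan--Hadamard manifold and $0<s<1$.
\begin{enumerate}
\item[\rm(a)] If $0<|E|<\infty$, then $\Per_s(E)\ge\frac12\En_{s,1}(1_E)\ge\Per_s(E^*)$. The last inequality is an equality if and only if $M$ is isometric to $\R^n$ and $E$ is a ball.
\item[\rm(b)] If $1\le p<n/s$ and $u\in L^{p^*}(M)$, then
\[
 [u]_{s,p}^p\ge\En_{s,p}(u)\ge S(n,s,p)\,\|u\|_{L^{p^*}(M)}^p .
\]
In the last inequality the constant is the best possible on $M$. It is attained if and only if $M$ is isometric to $\R^n$.
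\end{enumerate}
\end{theorem}

We recall that $\exp_x:\R^n\to M$ is a diffeomorphism that does not decrease distances. Its Jacobian $J_x$ satisfies $J_x(0)=1$ and is nondecreasing along rays. In particular $J_x\ge1$, and $\vartheta_x(r)$ is nonnegative and nondecreasing in $r$.

\begin{proof}
Rearrangement preserves the $L^{p^*}$ norm, so everything follows from Theorem~\ref{thm:PS} except the optimality of the constant.

Let $U\in L^{p^*}(\R^n)$ have finite energy. Replacing $U$ by $(U^*-\eta)_+$ does not increase the energy, and it changes the norm by an arbitrarily small amount as $\eta\to0$. It is therefore enough to consider compactly supported $U$. Fix $x\in M$ and $B=B(x,\rho)$, and put $u_\varepsilon(\exp_xv)=U(v/\varepsilon)$. For small $\varepsilon$ this function is supported in $B(x,\rho/2)$, and
\[
 D_t(u_\varepsilon)=\int_B\int_B|u_\varepsilon(y)-u_\varepsilon(z)|^pk_t(y,z)\dd y\dd z+2\int_B|u_\varepsilon|^p(1-P_t1_B).
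\]
The function $1-P_t1_B$, extended by zero to $t\le0$, is a distributional solution of the heat equation in $B\times\R$. Hence it is smooth, and it is at most $C_N\min\{1,t^N\}$ in $B(x,\rho/2)$ for every $N$. We use this bound in the second term, and (F2) and \eqref{eq:Kkappa} in the first one. The result is
\[
 \En_{s,p}(u_\varepsilon)\le\Big(\sup_{|v|\le\rho}J_x(v)\Big)^2\varepsilon^{n-sp}[U]_{s,p}^p+C\varepsilon^n ,
\]
with $C$ independent of $\varepsilon$. On the other hand $\|u_\varepsilon\|_{L^{p^*}}^p\ge\varepsilon^{n-sp}\|U\|_{L^{p^*}}^p$. We let $\varepsilon\to0$, then $\rho\to0$, and finally minimize over $U$.
\end{proof}

\section{Stability and a curvature remainder}\label{sec:stab}

We now measure how far a pair $(M,E)$ with small deficit can be from a Euclidean ball in Euclidean space.

\begin{theorem}\label{thm:stab}
Let $M$ be a Cartan--Hadamard manifold, $0<s<1$ and $1\le p<\infty$.
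\begin{enumerate}
\item[\rm(a)] Let $u$ be admissible. Where $u(x)\ne0$, define $R_u(x)$ by $\omega_nR_u(x)^n=|\{|u|>|u(x)|/2\}|$. Then
\[
 [u]_{s,p}^p\ge[u^*]_{s,p}^p+c(n,s,p)\int_{\{u\ne0\}}|u(x)|^p\int_{R_u(x)}^\infty\vartheta_x(r)\frac{\dd r}{r^{1+sp}}\dd x .
\]
\item[\rm(b)] Inequality \eqref{eq:stabintro} holds for every $E\subset M$ with $0<|E|=\omega_nR^n<\infty$.
\end{enumerate}
The constants are positive and do not depend on $M$.
\end{theorem}

Again we work at a fixed time. Let $G_t(r)=(4\pi t)^{-n/2}e^{-r^2/4t}$ and
\[
 \Theta_x(t)=\int_MG_t(d(x,y))\dd y-1=\int_0^\infty\big(-G_t'(r)\big)\,\omega_nr^n\,\vartheta_x(r)\dd r .
\]
Since $\vartheta_x$ is nonnegative and nondecreasing, there is a positive decreasing function $\gamma$, depending only on $n$, such that
\begin{equation}\label{eq:Theta}
 \Theta_x(t)\ge\gamma(r/\sqrt t)\,\vartheta_x(r)\qquad\text{for all }r,t>0 .
\end{equation}
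The first lemma shows that a set of small volume cannot hold most of the excess mass of the Gaussian.

\begin{lemma}\label{lem:excess}
Let $|A|<\infty$, $|B|\le\omega_nR^n$ and $t>0$. Then
\[
 \int_A\int_{M\setminus B}G_t(d(x,y))\dd y\dd x\ge|A|-\int_AP_t1_B .
\]
If $t\ge R^2$, one may add $\frac12\int_A\Theta_x(t/2)\dd x$ to the right-hand side.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:incomplete} we may assume that $M$ is stochastically complete. Fix $x$ and let $w_t=G_t(d(x,\cdot))-k_t(x,\cdot)$. Then
\[
 \int_{M\setminus B}G_t(d(x,y))\dd y=1-P_t1_B(x)+\int_{M\setminus B}w_t ,
\]
and $w_t\ge0$ by (F2). This proves the first claim. The function $w$ is a supersolution with $\int_Mw_t=\Theta_x(t)$, so $w_t\ge P_{t/2}w_{t/2}$ by (F3). For $t\ge R^2$ we have $P_{t/2}1_B\le(2\pi t)^{-n/2}|B|\le(2\pi)^{-n/2}\omega_n\le\frac12$. Therefore
\[
 \int_{M\setminus B}w_t\ge\int_Mw_{t/2}\,(1-P_{t/2}1_B)\ge\tfrac12\Theta_x(t/2).\qedhere
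\]
\end{proof}

Once the excess volume is under control, the set can be moved to a tangent space. There we use the sharp stability of the Riesz inequality, due to Christ \cite{Christ}, in the form given by Frank and Lieb \cite{FL}. If $F\subset\R^n$, $|F|=\omega_n\rho^n$ and $\frac14\le\frac r{2\rho}\le\frac34$, then
\begin{equation}\label{eq:christ}
 \int_F\int_F1_{|v-w|<r}\dd v\dd w\le\int_{F^*}\int_{F^*}1_{|v-w|<r}\dd v\dd w-c(n)\,|F|^2\alpha(F)^2 .
\end{equation}

\begin{lemma}\label{lem:shape}
Let $Q_t(E)=\int_E\int_{M\setminus E}G_t(d(x,y))\dd y\dd x$. If $|E|=\omega_nR^n$ and $R^2\le t\le2R^2$, then
\[
 Q_t(E)-Q_t(E^*)\ge c(n)\,|E|\,\alpha(E)^2 .
\]
\end{lemma}

\begin{proof}
After scaling the metric, $R=1$ and $t\in[1,2]$. In particular $G_t\le1$. All constants below depend only on $n$. Put $\delta=Q_t(E)-Q_t(E^*)$. Since $\alpha\le2$, we may assume $\delta\le\delta_0$ for a small $\delta_0=\delta_0(n)$.

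Let $H(F)=\int_FP_t1_F$. Let $H_0$ be the same functional in $\R^n$, and $h(m)$ its value on a ball of volume $m$. Theorem~\ref{thm:heat} says that $H(F)\le h(|F|)$. Since $Q_t(E^*)=\omega_n-h(\omega_n)$, Lemma~\ref{lem:excess} gives
\begin{equation}\label{eq:two}
 0\le h(\omega_n)-H(E)\le\delta,\qquad\int_E\Theta_x(t/2)\dd x\le2\delta .
\end{equation}
Let $b=\min_{1\le t\le2}G_t(4)$. Applying \eqref{eq:riesz} in $\R^n$ to the union of two tangent balls, we get
\[
 h(\omega_n)\ge h(m_1)+h(m_2)+2b\,m_1m_2\qquad\text{whenever }m_1+m_2=\omega_n .
\]
For $F\subset E$ we have $H(E)=H(F)+H(E\setminus F)+2\int_{E\setminus F}P_t1_F$. Consequently
\begin{equation}\label{eq:split}
 2b\,|F|\,|E\setminus F|\le\delta+2\int_{E\setminus F}P_t1_F .
\end{equation}

\smallskip
\noindent\textbf{Step 1. Choice of a base point.} We have $h(\omega_n)\ge b\omega_n^2$, so $H(E)\ge b\omega_n^2/2$ for small $\delta_0$. As $P_t1_E\le1$, the set of points of $E$ where $P_t1_E\ge b\omega_n/4$ has volume at least $b\omega_n^2/4$. By \eqref{eq:two} it contains a point $x$ with $\Theta_x(t/2)\le C\delta$. Then \eqref{eq:Theta} yields
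\begin{equation}\label{eq:jac}
 \int_{|v|<r}(J_x-1)\dd v=\omega_nr^n\vartheta_x(r)\le C(r)\,\delta\qquad\text{for all }r>0 .
\end{equation}
By (F2) we also have $b\omega_n/4\le|E\cap B(x,\rho)|+\omega_nG_t(\rho)$ for all $\rho$. Hence there is $\rho_0$ such that $|E\cap B(x,\rho_0)|\ge a:=b\omega_n/8$.

\smallskip
\noindent\textbf{Step 2. The far part of $E$ has volume $O(\delta)$.} Let $m(\rho)=|E\setminus B(x,\rho)|$. For $\rho\ge\rho_0$, inequality \eqref{eq:split} gives
\begin{equation}\label{eq:far}
 2ab\,m(\rho)\le\delta+2\int_{E\setminus B(x,\rho)}P_t1_{E\cap B(x,\rho)} .
\end{equation}
Let $L\ge\rho_0$ be an integer. One of the radii $\rho=L,2L,\dots,L^2$ satisfies $m(\rho)-m(\rho+L)\le\omega_n/L$. For that radius the integral in \eqref{eq:far} is at most $\omega_n/L+\omega_n^2G_t(L)$. Thus
\[
 m(L^2)\le C\big(\delta+L^{-1}+G_t(L)\big).
\]
For $y\notin B(x,2L^2)$ we have $P_t1_E(y)\le m(L^2)+\omega_nG_t(L^2)$. We fix $L$ large and $\delta_0$ small, so that this is at most $ab/2$. Now \eqref{eq:far} with $\rho_1=2L^2$ gives $m(\rho_1)\le\delta/(ab)$.

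\smallskip
\noindent\textbf{Step 3. Passage to the tangent space.} Let $F=E\cap B(x,\rho_1)$ and $\tilde F=\exp_x^{-1}F$. By Step 2 and \eqref{eq:jac},
\[
 \omega_n-C\delta\le|\tilde F|\le|F|\le\omega_n,\qquad H(F)\ge H(E)-2m(\rho_1)\ge h(\omega_n)-C\delta .
\]
By (F2), and because $\exp_x$ does not decrease distances,
\[
 H(F)\le\int_{\tilde F}\int_{\tilde F}G_t(|v-w|)J_x(v)J_x(w)\dd v\dd w\le H_0(\tilde F)+|F|^2-|\tilde F|^2 .
\]
It follows that $h(|\tilde F|)-H_0(\tilde F)\le C\delta$. We write $G_t(|z|)=\int_0^\infty(-G_t'(r))1_{|z|<r}\dd r$. We use \eqref{eq:christ} for $\frac12\le r\le1$, and the Riesz inequality for the other values of $r$. This gives $\alpha(\tilde F)^2\le C\delta$. Hence there is a unit ball $\tilde B\subset\R^n$, with centre $v_0$, such that $|\tilde F\triangle\tilde B|\le C\sqrt\delta$. For small $\delta_0$ it meets $\tilde F$, so it is contained in $\{|v|<\rho_1+2\}$.

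\smallskip
\noindent\textbf{Step 4. Return to the manifold.} By \eqref{eq:jac} and Step 2, the set $\exp_x\tilde B$ has volume at most $\omega_n+C\delta$, and $|E\triangle\exp_x\tilde B|\le C\sqrt\delta$. Let $B$ be the geodesic ball of volume $\omega_n$ centred at $\exp_xv_0$. Its radius is at most $1$ and $\exp_x^{-1}$ is $1$-Lipschitz, so $B\subset\exp_x\tilde B$. Therefore $|B\triangle\exp_x\tilde B|\le C\delta$, and $|E\triangle B|\le C\sqrt\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
(a) We expand $\big||u(x)|-|u(y)|\big|^p$ by \eqref{eq:layer}, and apply Lemma~\ref{lem:excess} with $A=A_\Lambda$ and $B=A_\lambda$. By \eqref{eq:Dlayer}, the main terms add up to $D_t(|u|)\ge D_t(u^*)$. In the additional term we keep, for each $x$, only the pairs with $|u(x)|/2\le\lambda\le\Lambda<|u(x)|$. They have $m_p$-measure $2^{-p}|u(x)|^p$, and they satisfy $|A_\lambda|\le\omega_nR_u(x)^n$. Thus
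\[
 \int_M\int_M|u(x)-u(y)|^pG_t(d(x,y))\dd y\dd x\ge D_t(u^*)+2^{-p}\int_{\{u\ne0,\ R_u^2\le t\}}|u(x)|^p\,\Theta_x(t/2)\dd x .
\]
By \eqref{eq:Theta}, $\Theta_x(t/2)\ge\gamma(\sqrt2)\,\vartheta_x(\sqrt t)$. Integrating against $c_{n,sp}\,t^{-1-sp/2}\dd t$ and setting $r=\sqrt t$, we obtain (a).

(b) Part (a) with $p=1$ and $u=1_E$ bounds the second remainder in \eqref{eq:stabintro} by the deficit. For the first one we write
\[
 \Per_s(E)-\Per_s(E^*)=c_{n,s}\int_0^\infty\big(Q_t(E)-Q_t(E^*)\big)\frac{\dd t}{t^{1+\frac s2}} .
\]
The integrand is nonnegative by Lemma~\ref{lem:excess} and Theorem~\ref{thm:heat}. By Lemma~\ref{lem:shape}, the interval $[R^2,2R^2]$ contributes at least $c(n,s)R^{n-s}\alpha(E)^2$. The average of the two bounds is \eqref{eq:stabintro}.
\end{proof}

\begin{remark}
Both exponents in \eqref{eq:stabintro} are optimal. For the asymmetry this is seen on ellipsoids in $\R^n$ \cite{FFMMM}. For the excess volume, consider on $\R^n$ the metrics
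\[
 g_\varepsilon=\dd\rho^2+(\rho+\varepsilon\psi(\rho))^2g_{\mathbb S^{n-1}},\qquad 0<\varepsilon<1,
\]
where $\psi$ is smooth and convex, $\psi=0$ on $[0,2]$ and $\psi'=1$ near infinity. They have nonpositive curvature, and $g_0\le g_\varepsilon\le(1+\varepsilon)^2g_0$. So the unit ball $E$ has deficit at most $C\varepsilon$. Along a straight line issued from $x\in E$, the angular component of the unit velocity is at most $1/\rho$. Hence $d(x,y)\le|x-y|+C\varepsilon$. The volume density is at least $1$ everywhere, and at least $1+\varepsilon/2$ for large $\rho$. It follows that $\vartheta_x(r)\ge c\varepsilon$ for $r\ge r_0$, with $c$ and $r_0$ independent of $\varepsilon$. The deficit and the last term of \eqref{eq:stabintro} are thus both of order $\varepsilon$.
\end{remark}

\section{Other applications}\label{sec:app}

\subsection{Eigenvalues and capacities}
For $\Omega\subset M$ of finite positive volume, define
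\begin{align*}
 \lambda_{s,p}(\Omega)&=\inf\{\En_{s,p}(u):\ u=0\text{ outside }\Omega,\ \|u\|_{L^p}=1\},\\
 \mathrm{cap}_{s,p}(\Omega)&=\inf\{\En_{s,p}(u):\ u\text{ admissible},\ u\ge1\text{ in }\Omega\}.
\end{align*}
Rearrangement sends competitors for $\Omega$ to competitors for $\Omega^*\subset M_\kappa$. Theorem~\ref{thm:PS} therefore gives the Faber--Krahn inequality $\lambda_{s,p}(\Omega)\ge\lambda_{s,p}(\Omega^*)$ and the isocapacitary inequality $\mathrm{cap}_{s,p}(\Omega)\ge\mathrm{cap}_{s,p}(\Omega^*)$.

\subsection{Other kernels}
Theorem~\ref{thm:PS} was proved at each fixed time. It remains true, with its equality statement, if $t^{-1-sp/2}\dd t$ is replaced by any nonzero positive Radon measure on $(0,\infty)$. By Bernstein's theorem, for $\kappa=0$ this covers all kernels $\varphi(d^2)$ with $\varphi\not\equiv0$ completely monotone and vanishing at infinity. The tempered kernels $e^{-\beta d}d^{-n-sp}$ are examples. For large $\beta$ they define nontrivial energies on manifolds with exponential volume growth.

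\section{Final comments and open problems}\label{sec:final}

\noindent{\bf The term at infinity is necessary.} If the last term of \eqref{eq:Dt} is omitted, the isoperimetric inequality fails with any constant independent of $M$. Take the metrics $\dd r^2+f_j(r)^2g_{\mathbb S^{n-1}}$ with $f_j=re^{j\psi}$. Here $\psi$ is smooth and convex, it vanishes exactly on $[0,1]$, and $\psi'\ge r^2$ for large $r$. Since $f_j$ is convex and $f_j'(0)=1$, these are Cartan--Hadamard manifolds. Let $E$ be the unit ball, which is flat, and let $q_j(t)=\int_{M\setminus E}P_t1_E$. Comparison with the Dirichlet heat semigroup of $E$ gives $q_j(t)\le C\sqrt t$, uniformly in $j$. The Green potential of $1_E$ is radial, and computing it we find
\[
 \int_0^\infty q_j\dd t=|E|\int_1^\infty\int_r^\infty\Big(\frac{f_j(r)}{f_j(\rho)}\Big)^{n-1}\dd\rho\dd r
 \le|E|\int_1^\infty\int_r^\infty e^{-j(\psi(\rho)-\psi(r))}\dd\rho\dd r .
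\]
The last integral is finite for $j=1$, so it tends to zero as $j\to\infty$. The two estimates imply $\int_0^\infty q_j(t)\,t^{-1-s/2}\dd t\to0$, while $|E|=\omega_n$ stays fixed.

\smallskip
\noindent{\bf General decreasing kernels.} In $\R^n$, balls minimize $\int_E\int_{\R^n\setminus E}K(|x-y|)$ for every nonincreasing $K\ge0$. We do not know whether the Euclidean value is a lower bound on $M$ for all such kernels. The case to decide is $K=1_{[0,r]}$, which is not a superposition of Gaussians.

\smallskip
\noindent{\bf Stability for the spectral perimeter.} Rigidity holds for both energies, but the remainder in Theorem~\ref{thm:stab} is extracted from the difference between them. It would be interesting to bound $\alpha(E)^2$ by the deficit of $\frac12\En_{s,1}(1_E)$ alone.

\appendix
\section{Technical lemmas}

\begin{lemma}\label{lem:HL}
Let $f_1,f_2$ on $M$ and $g_1,g_2$ on $M_\kappa$ be nonnegative, bounded and integrable, with $f_i\prec g_i$. Then $\int f_1f_2\le\int g_1g_2$. If equality holds and $g_2$ is continuous and strictly decreasing in the radius, then $f_1^*=g_1$.
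\end{lemma}

\begin{proof}
Let $\phi\ge0$ be radial, nonincreasing and integrable on $M_\kappa$. The layer cake formula gives
\begin{equation}\label{eq:cake}
 \int(g_i-f_i^*)\,\phi=\int_0^\infty\int_0^{|\{\phi>l\}|}(g_i^\sharp-f_i^\sharp)\dd m\dd l\ge0 .
\end{equation}
Together with the Hardy--Littlewood inequality, this yields
\[
 \int f_1f_2\le\int f_1^*f_2^*\le\int f_1^*g_2\le\int g_1g_2 .
\]
In the case of equality, take $i=1$ and $\phi=g_2$ in \eqref{eq:cake}. The inner integral is nonnegative and continuous in $l$, so it vanishes for every $l>0$. Since $|\{g_2>l\}|$ takes all positive values, $f_1^\sharp=g_1^\sharp$.
\end{proof}

\begin{lemma}\label{lem:radial}
Let $g\not\equiv0$ be nonnegative, integrable, radial and nonincreasing on $M_\kappa$. Then $\bar P_tg$ is continuous, radial and strictly decreasing.
\end{lemma}

\begin{proof}
Only the monotonicity needs an argument. Let $d(o,x)<d(o,x')$, let $\sigma$ be the reflection that exchanges $x$ and $x'$, and let $\Pi$ be the open half-space of points closer to $x$. Then $o\in\Pi$, and
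\[
 \bar P_tg(x)-\bar P_tg(x')=\int_\Pi\big(\bar k_t(d(x,y))-\bar k_t(d(x',y))\big)\big(g(y)-g(\sigma y)\big)\dd y .
\]
The first factor is positive by (F1), and the second one is nonnegative. The second factor has positive integral over $\Pi$, because every ball centred at $o$ has more than half of its volume in $\Pi$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ADNR} M. Agnoletto, M. F. Da Silva, S. Nardulli, R. Resende, The generalized Cartan--Hadamard conjecture. arXiv:2610.37817 (2026).

\bibitem{AL} F. J. Almgren, E. H. Lieb, Symmetric decreasing rearrangement is sometimes continuous. \emph{J. Amer. Math. Soc.} 2 (1989), 683--773.

\bibitem{ALT} A. Alvino, P.-L. Lions, G. Trombetti, Comparison results for elliptic and parabolic equations via Schwarz symmetrization. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 7 (1990), 37--65.

\bibitem{Aubin} T. Aubin, Probl\`emes isop\'erim\'etriques et espaces de Sobolev. \emph{J. Differential Geom.} 11 (1976), 573--598.

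\bibitem{Bandle} C. Bandle, \emph{Isoperimetric Inequalities and Applications}. Pitman, 1980.

\bibitem{BBG} P. B\'erard, G. Besson, S. Gallot, Sur une in\'egalit\'e isop\'erim\'etrique qui g\'en\'eralise celle de Paul L\'evy--Gromov. \emph{Invent. Math.} 80 (1985), 295--308.

\bibitem{BMS} L. Brasco, S. Mosconi, M. Squassina, Optimal decay of extremals for the fractional Sobolev inequality. \emph{Calc. Var. Partial Differential Equations} 55 (2016), Art. 23.

\bibitem{BS} A. Burchard, M. Schmuckenschl\"ager, Comparison theorems for exit times. \emph{Geom. Funct. Anal.} 11 (2001), 651--692.

\bibitem{CFS} M. Caselli, E. Florit-Simon, J. Serra, Fractional Sobolev spaces on Riemannian manifolds. \emph{Math. Ann.} 390 (2024).

\bibitem{Chavel} I. Chavel, \emph{Eigenvalues in Riemannian Geometry}. Academic Press, 1984.

\bibitem{CGW} S. Chen, M. Ghomi, P. Wang, The isoperimetric inequality and CMC hypersurfaces in Cartan--Hadamard manifolds. arXiv:2609.20517 (2026).

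\bibitem{Christ} M. Christ, A sharpened Riesz--Sobolev inequality. arXiv:1706.02007 (2017).

\bibitem{Croke} C. B. Croke, A sharp four dimensional isoperimetric inequality. \emph{Comment. Math. Helv.} 59 (1984), 187--192.

\bibitem{DM} E. B. Davies, N. Mandouvalos, Heat kernel bounds on hyperbolic space and Kleinian groups. \emph{Proc. London Math. Soc.} 57 (1988), 182--208.

\bibitem{DGM} A. Debiard, B. Gaveau, E. Mazet, Th\'eor\`emes de comparaison en g\'eom\'etrie riemannienne. \emph{Publ. Res. Inst. Math. Sci.} 12 (1976), 391--425.

\bibitem{dTGV} F. del Teso, D. G\'omez-Castro, J. L. V\'azquez, Three representations of the fractional $p$-Laplacian: semigroup, extension and Balakrishnan formulas. \emph{Fract. Calc. Appl. Anal.} 24 (2021), 966--1002.

\bibitem{FFMMM} A. Figalli, N. Fusco, F. Maggi, V. Millot, M. Morini, Isoperimetry and stability properties of balls with respect to nonlocal energies. \emph{Comm. Math. Phys.} 336 (2015), 441--507.

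\bibitem{FL} R. L. Frank, E. H. Lieb, A note on a theorem of M. Christ. arXiv:1909.04598 (2019).

\bibitem{FS} R. L. Frank, R. Seiringer, Non-linear ground state representations and sharp Hardy inequalities. \emph{J. Funct. Anal.} 255 (2008), 3407--3430.

\bibitem{Grigoryan} A. Grigor'yan, \emph{Heat Kernel and Analysis on Manifolds}. AMS/IP, 2009.

\bibitem{Kleiner} B. Kleiner, An isoperimetric comparison theorem. \emph{Invent. Math.} 108 (1992), 37--47.

\bibitem{Lieb} E. H. Lieb, Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities. \emph{Ann. of Math.} 118 (1983), 349--374.

\bibitem{MV} M. Muratori, B. Volzone, Concentration comparison for nonlinear diffusion on model manifolds and P\'olya--Szeg\H o inequality. Preprint (2025).

\bibitem{OpenAI} OpenAI, Generalized Cartan--Hadamard isoperimetry and Euclidean equality rigidity. Preprint (September 2026), \texttt{github.com/openai/math}.

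\bibitem{Taibleson} M. H. Taibleson, On the theory of Lipschitz spaces of distributions on Euclidean $n$-space. I. \emph{J. Math. Mech.} 13 (1964), 407--479.

\bibitem{Talenti} G. Talenti, Elliptic equations and rearrangements. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 3 (1976), 697--718.

\bibitem{Weil} A. Weil, Sur les surfaces \`a courbure n\'egative. \emph{C. R. Acad. Sci. Paris} 182 (1926), 1069--1071.

\end{thebibliography}
\end{document}
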